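\documentclass[prl,aps,reprint,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Universal energy-pressure relation from jets in the massive Schwinger model\\ and its breakdown at late times}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the energy-momentum tensor produced by two luminal jets in the massive Schwinger model, where a universal energy-pressure curve has been seen in simulations and reproduced by a fitted model. At weak coupling we obtain the curve without free parameters. It is exact through second order in the string breaking rate, and the remainder obeys explicit mass-independent bounds. These fix the pressure to about $3\%$ of the string tension through the first $83\%$ of its rise toward zero. At late times, coherently emitted scalar mesons contribute an oscillating pressure of order $\tau^{-1/2}$, which the entanglement entropy follows with a universal coefficient. At strong coupling we compute this pressure in closed form and find that it overtakes the energy density, so that no equation of state survives.
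\end{abstract}

\maketitle

\begin{table}[t]
\caption{Bounds on the energy density and pressure for $m/g\to\infty$, from Eqs.~\eqref{eps}--\eqref{bounds}, rounded outward. Here $\sigma=g^2/2$ and $s=\Gamma\tau^2/2$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccc}
$s$ & $\eps/\sigma$ & $p/\sigma$\\ \hline
0 & $1$ & $-1$\\
0.25 & $[0.886,\,0.887]$ & $[-0.681,\,-0.678]$\\
0.5 & $[0.791,\,0.793]$ & $[-0.454,\,-0.442]$\\
0.75 & $[0.711,\,0.716]$ & $[-0.299,\,-0.267]$\\
1 & $[0.643,\,0.653]$ & $[-0.198,\,-0.136]$\\
1.5 & $[0.536,\,0.560]$ & $[-0.106,\,+0.041]$
\end{tabular}
\end{ruledtabular}
\end{table}

{\bf Introduction.} Every jet measurement at RHIC, the LHC and the future EIC relies on a description of how partons turn into hadrons. The simplest case is $e^+e^-$ annihilation, where a flux tube stretches between a fast quark and antiquark. In the Artru-Mennessier and Lund models~\cite{AM,Lund} this string breaks with a fixed probability per unit area, and the fragments oscillate as ``yo-yo'' mesons.

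Two-dimensional QED, the massive Schwinger model, allows the same process to be studied in a confining field theory~\cite{CKS,Coleman,Florio}. With tensor networks, Janik, Nowak, Rams and Zahed~\cite{JNRZ1} found that for $m/g>1/\pi$ the energy density $\eps$ and pressure $p$ between the jets trace a single curve. It has a screening phase, in which $p$ rises from minus the string tension to zero, followed by a nearly pressureless phase. The entanglement entropy grows in step with this evolution.

The same authors recently reproduced the curve with a two-component model~\cite{JNRZ2}. A string with Gaussian survival probability feeds a meson gas with $p=w\eps$. The breaking rate, the effective tension and $w=0.15$ are taken from the simulations. Large masses remain out of numerical reach, because the breaking time grows exponentially with $m^2/g^2$.

This paper derives the energy-momentum tensor (EMT) analytically at weak coupling, at strong coupling, and at late times for any coupling.

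Among related works, boost-invariant pair creation was treated in mean field in~\cite{Cooper}, and string breaking as false vacuum decay in~\cite{Kleban,Batini}. Thermalization and Bjorken flow were simulated in~\cite{Florio2,Shao}. The pressure of a cascade of yo-yos was studied for a different type of string in~\cite{Itzhaki}, and small-mass corrections to the screening of a strong field in~\cite{Gralla}.

Our findings are as follows.

For $m/g\gg1$, the screening phase is described by a parameter-free curve with two-sided error bounds (Table~\ref{tab}). No constant $w$ reproduces this limit. The leading violation of universality is a dilation of the curve by the factor $1-7g^2/(30\pi m^2)$.

For any $m/g$, the time-averaged ratio $p/\eps$ tends to zero. Each scalar meson with a nonzero coherent amplitude adds an oscillating pressure that decays more slowly than $\eps$, and these oscillations determine those of the entanglement entropy.

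For $0<m/g\ll1$, we find the pressure in closed form through this crossover and show that the coherent amplitude is indeed nonzero.

{\bf QED2 with jets.} We take one fermion of mass $m$ and charge $g$ at zero vacuum angle. Two external unit charges are created in the vacuum at the origin and recede along the light cone. With $x^\pm=t\pm x$, they add $\theta(x^+)\theta(x^-)$ to the flux $L=E/g$. The bare string tension is $\sigma=g^2/2$ and the proper time is $\tau=\sqrt{x^+x^-}$. The trace of the EMT is $\Theta=E^2+m\bar\psi\psi$. Vacuum values are subtracted throughout.

Both the vacuum and the source are invariant under boosts and $CP$. Inside the cone, this symmetry and energy conservation give
\begin{align}
T^{\mu\nu}&=(\eps+p)\frac{x^\mu x^\nu}{\tau^2}-p\,g^{\mu\nu},\nonumber\\
\tau\frac{d\eps}{d\tau}&=-(\eps+p).\label{bj}
\end{align}
As in~\cite{Cooper}, Bjorken flow~\cite{Bjorken} is thus exact for every mass. Equation~\eqref{bj} contains no scale. While $\eps+p>0$, two masses therefore share a curve $p(\eps)$ precisely when their functions $\eps(\tau)$ differ by a rescaling of $\tau$. Universality means that a single time scale controls the evolution.

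{\bf Universal curve at weak coupling.} For $m\gg g$ the string is a false vacuum. It nucleates pairs at a rate per unit area
\begin{equation}
\Gamma=\frac{g^2}{4\pi}\exp\Big(\frac53-\frac{2\pi m^2}{g^2}\Big)\Big[1+O\Big(\frac{g^2}{m^2}\Big)\Big].\label{rate}
\end{equation}
The leading exponent is known~\cite{Kleban}. The factor $e^{5/3}$ comes from inserting the known mass and charge renormalizations into the thin-wall rate (see the Supplemental Materials, where all derivations are given). Equation~\eqref{rate} reads $\ln(\Gamma/2g^2)=-1.56-6.28(m/g)^2$. The fit of~\cite{JNRZ2} is $-2.02(4)-6.04(9)(m/g)^2$, and the two rates agree within a factor of about $1.5$ even at $m/g=0.5$.

The mean number of nucleation sites in the causal past of a point is $s=\Gamma\tau^2/2$. We send $m/g\to\infty$ at fixed $s$ and average over microscopic time scales. The result is
\begin{align}
\frac{\eps}{\sigma}&=e^{-s}\Big[1+\frac s2+\frac{\pi^2-3}{36}s^2\Big]+\eps_>,\label{eps}\\
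\frac{p}{\sigma}&=e^{-s}\Big[-1+\frac s2+\frac{51-5\pi^2}{36}s^2\Big]+p_>,\label{pr}
\end{align}
where, for all $s>0$,
\begin{equation}
\frac{3B}{s}P_4(s)\le\eps_>\le BP_3(s),\qquad |p_>|\le\eps_>.\label{bounds}
\end{equation}
Here $B=(\pi^2-3)/18$ and $P_n(s)=e^{-s}\sum_{N\ge n}s^N/N!$.

The three terms in each bracket come from histories with zero, one and two sites in the past of the point. The first is the familiar area law~\cite{AM,KJMA}. The second is the energy of the accelerating quarks. The third sums all oscillations of the yo-yo formed between two breaks.

With three sites, two yo-yos can overlap and create flux $|L|=2$. Such a region decays with one third of the exponent in Eq.~\eqref{rate}, which is instantaneous on the scale $\Gamma^{-1/2}$. A model of noninteracting fragments therefore cannot be trusted beyond order $s^2$. The bounds~\eqref{bounds} avoid this difficulty. They use only energy-momentum conservation and $|p|\le\eps$, and hold whatever the outcome of the collisions.

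Eliminating $s$ in favor of $z=1-\eps/\sigma$ gives
\begin{equation}
\frac p\sigma=-1+3z-Kz^2+O(z^3),\quad K=\frac{2(\pi^2-3)}{9}.\label{eos}
\end{equation}
The slope $3$ follows from Eq.~\eqref{bj} for any onset quadratic in $\tau$. The dynamics first enters through $K\simeq1.53$. The massless model has $K=1$.

The two-component model of~\cite{JNRZ2} has $K=(3+w)^2/[(1+w)(5+w)]$. This is $1.68$ at $w=0.15$, so its curve starts out close to ours. Its time dependence is different, however: it gives $z\simeq s(1+w)/(3+w)$, whereas we find $z\simeq s/2$. Matching $z(s)$ requires $w=1$ and matching $K$ requires $w\simeq0.41$.

Finite-mass effects of size $m/(\sigma\tau)$ are exponentially small at fixed $s$, but two power corrections remain. Vacuum polarization lowers the tension. In addition, the tip of the cone creates $g^4/(30\pi^2m^4)$ pairs per unit rapidity, each of which starts a break without tunneling. Together they replace $\sigma$ in Eqs.~\eqref{eps} and~\eqref{pr} by $\lambda\sigma$, with
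\begin{equation}
\lambda=1-\frac{7g^2}{30\pi m^2}+O\Big(\frac{g^4}{m^4}\ln\frac mg\Big).\label{lambda}
\end{equation}
To this order the size of the curve depends on the mass and its shape does not.

{\bf EMT and spatial entanglement at late times.} We now allow any $m/g$. We assume the usual expansion of local operators in outgoing mesons, with masses $M_n$ and finite rapidity densities $dN_n/dy$. Boost invariance makes the coherent amplitude $\alpha_n=\langle a_n^{\rm out}(y)\rangle$ independent of rapidity. As $\tau\to\infty$,
\begin{align}
\eps&=\frac W\tau+o(\tau^{-1}),\qquad W=\sum_nM_n\frac{dN_n}{dy},\label{lateE}\\
p&=\sum_n\frac{A_n}{\sqrt\tau}\cos(M_n\tau+\delta_n)+O(\tau^{-1}),\label{lateP}
\end{align}
where $A_n=\sqrt{2/M_n}\,|\alpha_n\langle0|\Theta|n\rangle|$. Only $C$-even scalar mesons contribute to Eq.~\eqref{lateP}.

The time average of $p$ is $o(1/\tau)$, so a constant $w>0$ can only be a transient. If any $A_n$ is nonzero, the oscillations of $p/\eps$ grow like $\sqrt\tau$. The trajectory in the $(\eps,p)$ plane then forms loops, and $p$ is no longer a function of $\eps$.

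These oscillations are tied to entanglement. Let $S(\tau)$ be the vacuum-subtracted entropy, in nats, of a half-line ending at proper time $\tau$. The quantum null energy condition (QNEC) states that $2\pi\langle T_{++}\rangle\ge\partial_+^2S$~\cite{QNEC}. With Eq.~\eqref{bj} it becomes
\begin{equation}
\frac{d}{d\tau}\Big[2\pi\eps+\frac1\tau\frac{dS}{d\tau}\Big]\le0\label{mono}
\end{equation}
at all times and masses.

At late times this inequality yields an equality. Take a smooth window $h\ge0$ supported in $(1,2)$ and define
\begin{equation}
[X]_\omega=\int\frac{d\tau}{T}\,h(\tau/T)\,e^{i\omega\tau}X(\tau).\label{window}
\end{equation}
Suppose that $\tau\eps$ is bounded, as in Eq.~\eqref{lateE}, and that $S$ is bounded, as the plateau seen in~\cite{JNRZ1} indicates. Then for every fixed $\omega\ne0$,
\begin{equation}
\omega^2[S]_\omega+2\pi[p]_\omega=O(1/T).\label{lock}
\end{equation}
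Each term of Eq.~\eqref{lateP} is of order $T^{-1/2}$, so it reappears in $S$ multiplied by $-2\pi/M_n^2$. Entropy oscillations at particle masses are known in quenches~\cite{CLSV}, and the QNEC has been used to bound entropy growth~\cite{Mezei}. Here it fixes both the amplitude and the phase of the oscillations in terms of the pressure.

{\bf Emergent Bose gas at strong coupling.} At $m=0$ the jets create a coherent state of free bosons of mass $M=g/\sqrt\pi$, with one boson per unit rapidity~\cite{CKS}. A small fermion mass gives them a contact attraction of strength
\begin{equation}
\mu=\pi^{3/2}e^{\gamma}\,m/g,
\end{equation}
where $\gamma$ is Euler's constant. The produced matter is then an expanding Lieb-Liniger gas~\cite{LL}. Two bosons of mass $M_1$ bind into a scalar of mass $M_2=2M_1-E_B$, with $E_B\simeq\mu^2M/4$~\cite{Coleman,Adam}.

Mass perturbation theory fails at $\tau\sim1/E_B$, since each rescattering of a pair brings a factor $\sqrt{E_B\tau}$. Summing these terms gives $\eps=M/\tau$ and
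\begin{align}
p&=\frac M\tau\,{\rm Im}\big[G(\zeta)\,e^{-2iM_1\tau}\big],\nonumber\\
G(\zeta)&=1+\sqrt\pi\,\zeta\,e^{\zeta^2}{\rm erfc}(-\zeta),\label{strong}
\end{align}
with $\zeta=e^{i\pi/4}\sqrt{E_B\tau}$. Power counting gives corrections of order $\mu\ln(1/\mu)$ and $1/(M\tau)$ relative to the envelope, uniformly in time.

For $E_B\tau\ll1$ we recover the massless result $p=-(M/\tau)\sin2M\tau$. For $E_B\tau\gg1$,
\begin{align}
\frac p\eps&\simeq-\mu\sqrt{\pi M\tau}\,\sin(M_2\tau-\pi/4).\label{grow}
\end{align}
Thus $A_2\simeq\sqrt\pi\,\mu M^{3/2}$ is nonzero. Equation~\eqref{lock} then gives the entropy oscillation
\begin{equation}
S_{\rm osc}\simeq\frac{\pi^{3/2}\mu}{2\sqrt{M\tau}}\sin(M_2\tau-\pi/4).\label{Sosc}
\end{equation}

{\bf Discussion.} We have traced the universality of the screening phase to the single nucleation scale $\Gamma^{-1/2}$, and computed the curve and its first mass correction. The nearly pressureless phase that follows is a property of the time-averaged EMT. The instantaneous pressure is eventually dominated by any coherent scalar emission.

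These results have limits. The weak-coupling formulas are semiclassical asymptotics, and Eq.~\eqref{strong} is resummed perturbation theory. Neither is a theorem of constructive field theory. The bounds~\eqref{bounds} establish universality only to within their width, and they do not locate the zero of the pressure. We have not computed $A_n$ near $m/g=0.5$. A small value there would allow a long window in which the description of~\cite{JNRZ2} applies.

Several predictions can be tested with existing methods. For $m/g\simeq0.02$, the growth of the envelope $\tau|p|$ in Eq.~\eqref{strong} sets in within the range $gt<32$ simulated in~\cite{JNRZ1}. Equation~\eqref{lock} can be checked at any mass by comparing the Fourier components of two quantities that are already measured.

\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplemental Materials}\end{center}

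\section{Weak-coupling limit}

{\it Rate.} In two dimensions, a false vacuum with excess energy density $\Delta$ and kink mass $m_k\gg\sqrt\Delta$ decays at the rate $\Gamma=(\Delta/2\pi)\exp(-\pi m_k^2/\Delta)$~\cite{Voloshin}. For the transition $|L|=1\to0$, the weak-coupling expansions in Eq.~(2.8) of~\cite{Dempsey} give
\begin{equation}
m_k^2=m^2-\frac{g^2}{\pi}+\dots,\qquad \Delta=\sigma\Big(1-\frac{g^2}{6\pi m^2}+\dots\Big).
\end{equation}
Hence $\pi m_k^2/\Delta=2\pi m^2/g^2-2+1/3$, which is Eq.~\eqref{rate}. The omitted terms and the curvature of the wall change the exponent by $O(g^2/m^2)$. For $|L|=2\to1$ one has $\Delta\simeq3\sigma$.

{\it Scaling limit.} The critical pair has size $R\simeq m/\sigma$, and $1/m\ll R\ll\ell\equiv\Gamma^{-1/2}$. Because $\Gamma R^2\to0$, nucleation is a Poisson process. We may scatter sites with density $\Gamma$ over the whole cone, and let a site produce a break when $|L|=1$ there.

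Quarks acquire momenta of order $\sigma\ell\gg m$. They follow null lines, except within a distance $R$ of their creation and turning points. They pass through one another, since reflection is suppressed by inverse powers of the collision energy. Distinct histories add incoherently: they differ on the scale $\ell$ in the positions or momenta of the quarks, or in their action by amounts of order $\sigma\ell^2\gg1$.

{\it Power corrections.} To lowest order in $g$, pairs are also created by the timelike Fourier components of $L$, that is, by $\partial_+\partial_-L$. Where two quarks cross, $L$ is a function of $x^+$ plus a function of $x^-$, so this source vanishes. Near creation and turning points the trajectories are smooth on the scale $R\gg1/m$. The remaining source is the tip of the cone.

The one-loop vacuum polarization is
\begin{equation}
\Pi(q^2)=M^2\int_0^1\frac{d\xi}{m_\xi^2-q^2},\qquad m_\xi^2=\frac{m^2}{\xi(1-\xi)},\qquad M^2=\frac{g^2}\pi .
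\end{equation}
The fermions therefore respond like a continuum of free bosons of mass $m_\xi$, and
\begin{equation}
\langle L\rangle=1-\int_0^1d\xi\,\frac{M^2}{m_\xi^2}\big[1-J_0(m_\xi\tau)\big].
\end{equation}
The static term reproduces $\Delta/\sigma=1-M^2/(6m^2)$. A Bessel term of unit amplitude carries one quantum per unit rapidity, as in the massless model. The number of pairs per unit rapidity is thus
\begin{equation}
\nu=\int_0^1d\xi\,\frac{M^4}{m_\xi^4}=\frac{g^4}{30\pi^2m^4}.
\end{equation}

The field pulls each such pair apart within a proper time of order $R$. At time $\tau$ the resulting gap covers a rapidity interval $2\ln(\tau/R)+O(1)$. For $\tau\sim\ell$ this equals $2\pi m^2/g^2+O(\ln(m/g))$. A given point therefore lies deep inside such a gap, where the EMT vanishes, with probability $2\pi\nu m^2/g^2=g^2/(15\pi m^2)$. It lies near the edge of one with probability $O(\nu)$. Otherwise, by causality, it is unaffected. Adding the reduction of the tension and using $1/6+1/15=7/30$ gives Eq.~\eqref{lambda}.

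\section{Sectors with at most two sites}

Consider the point $X=(t,x)=(\tau,0)$ and set $u=x^+/\tau$, $v=x^-/\tau$. Its causal past within the cone is the unit square, which holds $N$ Poisson sites of mean $s$. A site on the boundary is counted when its quark passes through $X$.

A right-moving quark travels at fixed $v=v_0$ under a force $\pm\sigma$. Its momentum is $\sigma\tau d/2$, where $d$ is the distance in $u$ to its creation or turning point. Left-movers contribute equally by symmetry. Writing an overbar for the average over sites, we have
\begin{equation}
\frac\eps\sigma=k+f,\qquad \frac p\sigma=k-f,\qquad f=\overline{L(X)^2},\qquad k=\overline{\sum_{\text{right-movers}}d\,\delta(1-v_0)} .
\end{equation}

For $N=0$ the string is intact, which contributes $e^{-s}$ to $f$.

For $N=1$ the point lies in the gap or on its edge. There is no contribution to $f$, and the contribution to $k$ is $se^{-s}\int_0^1(1-u)\,du=se^{-s}/2$.

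For $N=2$, a site in the future of the other lies in the gap and is inactive, so timelike pairs do not contribute. Write a spacelike pair as $(u_0-a,v_0)$ and $(u_0,v_0-b)$, with $0<a<u_0$ and $0<b<v_0$. Its weight is $s^2e^{-s}du_0\,da\,dv_0\,db$. The outer quarks move parallel to the jets and never return. The inner quarks cross at $(u_0,v_0)$ and form a yo-yo, with $L=(-1)^j$ on the rectangles
\begin{equation}
[u_0+(j-1)a,\;u_0+ja]\times[v_0+(j-1)b,\;v_0+jb],\qquad j=1,2,\dots
\end{equation}

The condition $u_0+(j-1)a<1<u_0+ja$ selects a triangle in the $(u_0,a)$ plane with vertices
\begin{equation}
(1,0),\qquad\Big(\frac1j,\frac1j\Big),\qquad\Big(\frac1{j+1},\frac1{j+1}\Big).
\end{equation}
Its area is $c_j/2$, where $c_j=1/[j(j+1)]$. The same holds for $(v_0,b)$. Partial fractions give $\sum_jc_j^2=\pi^2/3-3$ and $\sum_jc_j^3=10-\pi^2$. The contribution to $f$ is therefore
\begin{equation}
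s^2e^{-s}\sum_j\frac{c_j^2}{4}=s^2e^{-s}\,\frac{\pi^2-9}{12}.\label{f2}
\end{equation}

Right-movers run along the two edges of each rectangle that have constant $v$. On the earlier edge $d=u_0+ja-1$, whose mean over the triangle is $1/(3j)$. The accompanying integral of $\delta(1-v_0-(j-1)b)$ over $0<b<v_0$ is $1/j$. On the later edge $d=1-u_0-(j-1)a$, with mean $1/[3(j+1)]$, and the integral of $\delta(1-v_0-jb)$ is $1/(j+1)$. Using $j^{-2}+(j+1)^{-2}=c_j^2+2c_j$, the contribution to $k$ is
\begin{equation}
s^2e^{-s}\sum_j\frac{c_j}{6}\Big[\frac1{j^2}+\frac1{(j+1)^2}\Big]=s^2e^{-s}\,\frac{12-\pi^2}{18}.\label{k2}
\end{equation}
The sum and difference of Eqs.~\eqref{k2} and~\eqref{f2} are the $s^2$ terms of Eqs.~\eqref{eps} and~\eqref{pr}.

\section{Bounds on the remaining sectors}

Work in units $\sigma=1$ and define $f=(\eps-p)/2$ in all sectors. Equation~\eqref{bj} becomes $d(s\eps)/ds=f$. The sectors $N\le2$ give
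\begin{equation}
\eps_\le=e^{-s}\Big(1+\frac s2+\frac B2s^2\Big),\qquad f_\le=e^{-s}\Big(1+\frac{3B-1}{2}s^2\Big),\qquad \frac{d(s\eps_\le)}{ds}=f_\le-\frac B2s^3e^{-s}.
\end{equation}
The conservation law is satisfied through order $s^2$, which checks Eqs.~\eqref{f2} and~\eqref{k2} against each other. Subtracting, the sectors $N\ge3$ obey
\begin{equation}
\frac{d(s\eps_>)}{ds}=f_>+\frac B2s^3e^{-s}.\label{rem}
\end{equation}

On the scale $\ell$ the state consists of particles and electric flux. Each satisfies $|T^{11}|\le T^{00}$, whatever its mass or momentum. Hence $|p_>|\le\eps_>$, or equivalently $0\le f_>\le\eps_>$. The same condition makes $\eps$ nonincreasing, so $0\le\eps_>\le1-\eps_\le$ and $\eps_>\to0$ as $s\to0$.

Inserting $f_>\ge0$ and $f_>\le\eps_>$ in Eq.~\eqref{rem} gives, respectively,
\begin{equation}
s\eps_>\ge\frac B2\int_0^sr^3e^{-r}dr=3BP_4(s),\qquad \eps_>\le\frac B2\int_0^sr^2e^{-r}dr=BP_3(s).
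\end{equation}
This establishes Eq.~\eqref{bounds}.

For any expansion $\eps=1-e_1s+e_2s^2+\dots$, Eq.~\eqref{bj} gives $p=-1+3e_1s-5e_2s^2+\dots$, and so $K=2e_2/e_1^2$. Our result has $e_1=1/2$ and $e_2=B/2$, which gives Eq.~\eqref{eos}. The massless solution $\eps=J_0^2(M\tau)+J_1^2(M\tau)$ gives $K=1$. The model of~\cite{JNRZ2} is
\begin{equation}
\eps=e^{-s}+s^{-q}\int_0^sr^qe^{-r}dr,\qquad q=\frac{1+w}2,
\end{equation}
so $e_1=q/(q+1)$ and $e_2=q/[2(q+2)]$. These are the values used in the main text.

\section{Late-time expansion and entanglement entropy}

Let $\Phi_n=\int dy\,a_n^{\rm out}(y)e^{-ip\cdot x}/\sqrt{4\pi}$, with $[a_n(y),a_n^\dagger(y')]=\delta(y-y')$, and let $F_n=\langle0|\Theta(0)|n\rangle$. We assume that $\langle a_n^\dagger(y)a_n(y')\rangle$ is continuous at $y=y'$, where it equals $dN_n/dy$. Stationary phase gives
\begin{equation}
\langle\Phi_n\rangle\simeq\frac{\alpha_ne^{-iM_n\tau-i\pi/4}}{\sqrt{2M_n\tau}},\qquad \langle\Phi_n^\dagger\Phi_n\rangle\simeq\frac{1}{2M_n\tau}\frac{dN_n}{dy}.
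\end{equation}
Each out-field thus costs a factor $\tau^{-1/2}$. The forward matrix element of $\Theta$ is $2M_n^2$, and the other bilinears oscillate at sums or differences of masses. Therefore
\begin{equation}
\langle\Theta\rangle=\sum_n2\,{\rm Re}\big[F_n\langle\Phi_n\rangle\big]+\frac W\tau+(\text{oscillating terms of order }\tau^{-1})+o(\tau^{-1}).
\end{equation}
Equation~\eqref{bj} integrates to $\eps=\tau^{-2}\int_0^\tau\tau'\langle\Theta\rangle\,d\tau'$. The oscillating terms contribute only $O(\tau^{-3/2})$ to this expression, which gives Eq.~\eqref{lateE}. Then $p=\eps-\langle\Theta\rangle$ gives Eq.~\eqref{lateP}, with the nonoscillating $1/\tau$ term canceling.

For the entropy we use $T_{++}=(\eps+p)(\partial_+\tau)^2$ and $\partial_+^2\tau=-(\partial_+\tau)^2/\tau$. With primes denoting $d/d\tau$, the QNEC reads
\begin{equation}
D\equiv2\pi(\eps+p)-S''+\frac{S'}{\tau}\ge0 .
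\end{equation}
By Eq.~\eqref{bj}, $D=-\tau(2\pi\eps+S'/\tau)'$, which proves Eq.~\eqref{mono}.

Now apply the window~\eqref{window} at $\omega=0$. Write $\eps+p=-\tau\eps'$ and move all derivatives onto the window. Since $\eps=O(1/\tau)$ and $S=O(1)$, we find $[D]_0=O(1/T)$. Positivity of $D$ and $h$ then implies
\begin{equation}
\big|[D]_\omega\big|\le[D]_0=O(1/T).
\end{equation}
At fixed $\omega\neq0$, integration by parts gives $[S'']_\omega=-\omega^2[S]_\omega+O(1/T)$, while $[S'/\tau]_\omega$ and $[\eps]_\omega$ are $O(1/T)$. Hence $[D]_\omega=2\pi[p]_\omega+\omega^2[S]_\omega+O(1/T)$, which proves Eq.~\eqref{lock}.

\section{Strong-coupling analysis}

The bosonized Lagrangian for $\phi=\sqrt\pi L$ is~\cite{Coleman}
\begin{equation}
{\cal L}=\frac12(\partial\phi)^2-\frac12M^2\phi^2+\kappa:\!\cos2\sqrt\pi\phi\!:\,,\qquad \kappa=\frac{e^\gamma mM}{2\pi}.
\end{equation}
Unit jets shift $\phi$ by $\sqrt\pi$ across the light cone, which leaves the cosine unchanged. At $m=0$ they produce the coherent field $\phi_{\rm cl}=\sqrt\pi J_0(M\tau)$.

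For $M\tau\gg1$ the bosons near $x=0$ are nonrelativistic. We write $\phi=(\chi e^{-iM_1t}+{\rm h.c.})/\sqrt{2M}$, so that $\chi_{\rm cl}=e^{i\pi/4}/\sqrt\tau$ at $x=0$. Away from $x=0$, $\chi_{\rm cl}$ is proportional to the free propagator from the origin. The quartic term of the cosine gives
\begin{equation}
H_{\rm int}=-\frac{\pi^2\kappa}{M^2}\int dx\,\chi^{\dagger2}\chi^2=-\frac\mu2\int dx\,\chi^{\dagger2}\chi^2 .
\end{equation}
This is a pair potential $-\mu\delta(r)$ with reduced mass $M/2$. Its binding energy $E_B=\mu^2M/4$ agrees with~\cite{Coleman,Adam}.

To leading order $\Theta=M^2\!:\!\phi^2\!:$, so
\begin{equation}
\langle\Theta\rangle=M\langle\chi^\dagger\chi\rangle+M\,{\rm Re}\big[\langle\chi^2\rangle e^{-2iM_1\tau}\big],\qquad\langle\chi^\dagger\chi\rangle=\frac1\tau.\label{trace}
\end{equation}
Both bosons in $\langle\chi^2\rangle$ start at the origin, and their center of mass moves freely. Hence $\langle\chi^2\rangle=\chi_{\rm cl}^2\,{\cal K}(\tau)/{\cal K}_0(\tau)$. Here ${\cal K}$ is the propagator of the relative coordinate from $r=0$ to $r=0$, and ${\cal K}_0=\sqrt{M/(4\pi i\tau)}$ is its free value.

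The ladder sum is the standard delta-potential problem~\cite{GS},
\begin{equation}
{\cal K}(\tau)={\cal K}_0(\tau)+i\mu\int_0^\tau dt\,{\cal K}_0(\tau-t)\,{\cal K}(t).
\end{equation}
Its Laplace transform, with variable $\Omega$, is
\begin{equation}
\hat{\cal K}(\Omega)=\frac{\sqrt{M/4i}}{\sqrt\Omega-\sqrt{iE_B}} .
\end{equation}
The inverse transform of $1/(\sqrt\Omega-c)$ is $1/\sqrt{\pi\tau}+c\,e^{c^2\tau}{\rm erfc}(-c\sqrt\tau)$. This gives ${\cal K}/{\cal K}_0=G(\zeta)$. Inserting $\chi_{\rm cl}^2=i/\tau$ in Eq.~\eqref{trace}, with $\eps=M/\tau$ and $p=\eps-\langle\Theta\rangle$, yields Eq.~\eqref{strong}. At large $|\zeta|$ we have $G=2\sqrt\pi\zeta e^{\zeta^2}+O(\zeta^{-2})$, which gives Eq.~\eqref{grow}.

We finally estimate the neglected terms. The relativistic stage $M\tau\lesssim1$ contributes $O(\mu)$. At later times, a third boson at rapidity distance $y\ll1$ multiplies the outgoing amplitude by two-body factors $|y|/(|y|-i\mu)$. These differ from unity by $O(\min(1,\mu/|y|))$. Large rapidity gaps probe short times and give convergent contributions, because $\sin2\sqrt\pi\phi_{\rm cl}$ and $1-\cos2\sqrt\pi\phi_{\rm cl}$ vanish on the light cone. With one boson per unit rapidity, the total correction is $O(\mu\ln(1/\mu))$ and does not grow with $\tau$.

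As a check, the bound state has $|F_2|=M^2\sqrt\mu$. Projecting the point source onto it gives $|\alpha_2|^2=\pi\mu$. The general formula below Eq.~\eqref{lateP} then gives $A_2=\sqrt\pi\,\mu M^{3/2}$, in agreement with Eq.~\eqref{grow}.

\end{document}
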